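# Labelled and unlabelled growth constants of minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unlabelled growth constant of a proper minor-closed class of graphs exceeds its labelled growth constant $\gamma$ by at most an absolute constant. The excess is at most $1+o(1)$ as $\gamma\to\infty$, and the value $1$ is optimal. More precisely, symmetries whose independent parts move at most $2k$ vertices each determine the unlabelled growth constant up to an error $\gamma^{-k}$, apart from logarithmic factors.

## 1 Introduction

A class $\mathcal G$ of finite simple graphs is *minor-closed* if it is closed under isomorphism, deletion of vertices and edges, and contraction of edges. It is *proper* if it omits some graph. Let $g_n$ be the number of its members with vertex set $[n]=\{1,\dots,n\}$, and $u_n$ the number of their isomorphism classes. The labelled and unlabelled *growth constants* are
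$$\gamma=\limsup_{n\to\infty}(g_n/n!)^{1/n}\qquad\text{and}\qquad \gamma_u=\limsup_{n\to\infty}u_n^{1/n}.$$
Clearly $\gamma\le\gamma_u$.

For forests, Cayley's formula gives $\gamma=e$, and Otter [15] found $\gamma_u\approx2.956$. Stufler [17] gave a probabilistic proof of Otter's formula, in which an automorphism is split into its subtree of fixed points and small moved branches. That paper asks for further methods of counting up to symmetry, with planar graphs as the main test case. The planar case has since been solved [18], building on the labelled enumeration by Giménez and Noy [8]. The two constants are about $7.32$ and $7.50$ for outerplanar graphs [5], and about $9.07$ and $9.39$ for series-parallel graphs [6]. For planar graphs $\gamma\approx27.23$ and $\gamma_u<27.8$. Each of these results rests on an exact decomposition of the class.

Much less is known without such a decomposition. Norine, Seymour, Thomas and Wollan [14] proved that $\gamma$ is finite for every proper minor-closed class. Bernardi, Noy and Welsh [4] asked the same for $\gamma_u$, and Amini, Fomin and Saurabh [2] proved it. Both bounds grow with the excluded minor and do not compare the two constants. The constants are usually different: McDiarmid, Steger and Welsh [13] showed that a typical planar graph has exponentially many automorphisms. Their argument applies to all proper minor-closed classes that are *addable*, meaning that their excluded minors are 2-connected.

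Our first result shows that the small differences in the examples above reflect a general law.

**Theorem 1.1.** *There is an absolute constant $C$ such that every proper minor-closed class satisfies*
$$\gamma\le\gamma_u\le\gamma+C .$$
*If $\gamma\ge C$, then*
$$\gamma_u\le\gamma+1+\frac{(\log\gamma)^C}{\gamma}.$$
*The term $1$ is optimal: there is a sequence of proper addable minor-closed classes along which $\gamma\to\infty$ and $\gamma_u-\gamma\to1$.*

For example, the growth constants of $K_t$-minor-free graphs, and of graphs of treewidth at most $t$ (see [3]), are at least exponential in $t$. In both families the labelled and unlabelled constants nevertheless differ by at most $1+o(1)$.

The upper bounds in Theorem 1.1 are the first case of an approximation to all orders. A *symmetry* is a pair $(G,\sigma)$ with $G\in\mathcal G$ and $\sigma\in\operatorname{Aut}(G)$. By Burnside's lemma there are $n!\,u_n$ symmetries on $[n]$. Call a symmetry *$k$-local* if $\sigma$ is a product of automorphisms of $G$ with pairwise disjoint supports, each of size at most $2k$. Let $s_{k,n}$ be the number of $k$-local symmetries on $[n]$, and set
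$$\gamma_k=\limsup_{n\to\infty}(s_{k,n}/n!)^{1/n}.$$
Then $\gamma=\gamma_0\le\gamma_1\le\dots\le\gamma_u$. Each $\gamma_k$ comes from a labelled counting problem in which subgraphs of bounded size carry weights. For instance, a $1$-local symmetry only exchanges pairs of *twins*, that is, pairs of vertices whose transposition is an automorphism.

**Theorem 1.2.** *For each $k\ge1$ there is a constant $C_k$ such that every proper minor-closed class with $\gamma\ge C_k$ satisfies*
$$0\le\gamma_u-\gamma_k\le\frac{(\log\gamma)^{C_k}}{\gamma^{k}}.$$

The constants do not depend on the excluded minors. We do not compute them, so the theorems give no new numerical value for a particular class. We also show that $\gamma_k\to\gamma_u$ for every fixed class with $\gamma\ge1$.

The proof has two parts. First we show that, at negligible cost, an automorphism may be assumed to fix a small separator pointwise. Then we remove its large independent parts. Deleting a vertex from such a part saves a factor $\gamma$, and the symmetry allows us to restore the vertex at a much smaller cost. Keeping the fixed vertices and treating the moved ones as decorations follows the approach of [17]. Iterated separators go back to Lipton and Tarjan [12] and were used for counting by Dvořák and Norine [7]. The final summation is of the kind familiar from polymer models.

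Section 2 proves the upper bounds. Section 3 treats a fixed class and constructs the extremal examples. The three results on graph minors that we use, (A1)–(A3), are stated in the Appendix.

## 2 Proof of main theorems

### 2.1 Reduction to one estimate

**Proposition 2.1.** *For each $k\ge1$ there is a constant $C$ such that, for every proper minor-closed class and every real $\Gamma>\max(\gamma_k,C)$,*
$$\gamma_u\le\Gamma+(\log\Gamma)^{C}\,\Gamma^{-k}.$$

We first deduce the upper bounds. Consider a $1$-local symmetry with $b$ transpositions. There are $2^b$ ways to delete one vertex from each exchanged pair. Mark the remaining vertex of each pair, and note whether the pair was adjacent. This determines the symmetry up to the names of the deleted vertices. Hence, for $x>0$,
$$\sum_m s_{1,m}\frac{x^m}{m!}\le\sum_r g_r\frac{x^r}{r!}\Big(1+2\cdot\frac x2\Big)^r .$$
For $x=1/(\gamma+1)$ we have $\gamma x(1+x)<1$, so $\gamma_1\le\gamma+1$.

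Proposition 2.1 with $k=1$ and $\Gamma\downarrow\max(\gamma+1,C)$ now gives the upper bounds of Theorem 1.1. In particular all $\gamma_k$ are finite. Letting $\Gamma\downarrow\gamma_k$ gives Theorem 1.2, since $(\log x)^Cx^{-k}$ is decreasing for large $x$.

The rest of this section proves Proposition 2.1. Throughout, $n$ is large in terms of the class and all other parameters, and $t_*$ is an integer with $K_{t_*}\notin\mathcal G$.

### 2.2 Pinning a separator

In this subsection all implied constants are absolute. Put $\varphi(x)=x\log(1/x)$.

For $X\subseteq V(G)$, a *piece* of $(G,X)$ is the vertex set of a component of $G-X$. Two pieces $P,P'$ are *copies* if some isomorphism $G[P\cup X]\to G[P'\cup X]$ fixes $X$ pointwise. In a coloured graph it must also preserve colours. To *prune* a family of pieces is to delete all but one piece from each class of copies in the family.

Suppose that the original graph has at most $n$ vertices and that $r$ pieces of the family survive. It can be recovered, up to isomorphism, from $r$ multiplicities. These have at most $\binom{n+r}{r}$ possible values. If $r\le 24xn$ and $x\le1/100$, this number is $e^{O(\varphi(x))n}$, and so is the number of subsets of $[n]$ of size at most $r$.

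The class may contain very large cliques even if $\gamma$ is small. The next two lemmas remove them. Say that $\mathcal G$ has *property $(P_t)$* if the following holds for some $\ell$: no member of $\mathcal G$ contains disjoint connected sets $B_1,\dots,B_\ell$, with consecutive sets adjacent, that each induce a graph with a $K_t$ minor.

**Lemma 2.2.** *If $h\ge2$ and $\gamma<2^{(h-3)/2}/h$, then $\mathcal G$ has property $(P_{h+1})$.*

*Proof.* Suppose that such sets exist for every $\ell$. Contract each $B_i$ onto $K_{h+1}$. Then contract one more edge of each clique, so that its links to the previous and the next clique start at the same vertex. Thus $\mathcal G$ contains the graph formed by $\ell$ disjoint copies of $K_h$ and a path that has one vertex in each copy.

Consider the spanning subgraphs that keep every edge meeting the path. For $\ell\ge2$, the path consists of the vertices of degree at least $h$. Therefore
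$$g_{\ell h}\ge\frac12\,\frac{(\ell h)!}{h!^{\ell}}\,2^{\ell\binom{h-1}2}.$$
This gives $\gamma\ge2^{(h-3)/2}/h$, a contradiction. $\square$

**Lemma 2.3.** *Suppose that $\mathcal G$ has property $(P_t)$, and let $0<\varepsilon\le1/100$. Let $u_n'$ count the unlabelled graphs in $\mathcal G$ with at most $n$ vertices that become $K_t$-minor-free after deleting at most $5\varepsilon n$ vertices. Then $u_n\le e^{O(\varphi(\varepsilon))n}u_n'$.*

*Proof.* Let $G\in\mathcal G$ have $n$ vertices. By (A1) there is a set $X_0$ of at most $\varepsilon n$ vertices whose pieces have size at most $K_0$, an integer depending on $\varepsilon$ and $t_*$. Call a piece *bad* if it has a $K_t$ minor.

Contract each bad piece to a vertex and apply (A3) to the set of these vertices. It follows that all bad pieces can be deleted from $G$ in $d$ rounds, where $d$ depends only on the class. Each round deletes at most $K_0$ vertices from each current component.

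Let $\mathcal C$ be the family of vertex sets of all components that occur in this process. The set deleted from a member of $\mathcal C$, if any, is its *pivot*. Every vertex lies in at most $d+1$ members. Define
$$a_0=1,\qquad a_{i+1}=\big\lceil (d+1)K_0\,a_i\,2^{(a_i+dK_0)^2}/\varepsilon\big\rceil .$$
For some $i\le(d+1)/\varepsilon$, the members with size in $(a_i,a_{i+1}]$ have total size at most $\varepsilon n$. Call these members *medium*, and call the others *small* or *large* according to their size.

There are at most $(d+1)n/a_{i+1}$ large members. The union $U$ of their pivots therefore has size at most $\varepsilon n$. The pieces of $(G,U)$ are members of $\mathcal C$.

A small piece is a component of $G$, or it arises by deleting the pivot of a large member. All small pieces arising from the same large member have their neighbours in a common set of at most $dK_0$ vertices. They form at most $2^{(a_i+dK_0)^2}$ classes of copies, and so do the small components of $G$.

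Prune the small pieces and call the result $G'$. The surviving small pieces have total size at most
$$\Big(\frac{(d+1)n}{a_{i+1}}+1\Big)a_i\,2^{(a_i+dK_0)^2}\le2\varepsilon n .$$
Delete from $G'$ the sets $X_0$ and $U$ and all small and medium pieces. This removes at most $5\varepsilon n$ vertices. Every bad piece was a pivot, so no vertex of a bad piece remains. The remaining graph is thus $K_t$-minor-free.

Finally, $G$ is recovered from $G'$ by specifying $U$, the union of the surviving small pieces, and their multiplicities. $\square$

Let $0<\xi\le1/100$ and $K=\xi^{-6}$. Call $(G,X)$ *admissible* if $G\in\mathcal G$ has at most $n$ vertices, $|X|\le12\xi n$, and every piece has at most $K$ vertices and no $K_t$ minor. A *pinned graph* is an admissible pair with $X=[j]$ for some $j$, considered up to isomorphisms that fix $X$ pointwise.

For any isomorphism-closed family of admissible pairs, Burnside's lemma gives
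$$\sum_{\text{pinned }(G,X)}\frac{z^{|G|}}{|X|!}=\sum_{m\le n}\frac{z^m}{m!}\,\#\{(G,X,\sigma)\text{ on }[m]\},\tag{1}$$
where $(G,X)$ ranges over the family and $\sigma$ over the automorphisms of $G$ that fix $X$ pointwise.

**Lemma 2.4.** *Suppose that $\mathcal G$ has property $(P_t)$ and that $t\le1/\xi$. Then, for $0<z\le1$,*
$$u_nz^n\le e^{O(\varphi(\xi))n}\sum_{\text{pinned }(G,X)}\frac{z^{|G|}}{|X|!}.$$

*Proof.* Apply Lemma 2.3 with $\varepsilon=\min(\xi,1/t_*)$. Let $G$ be counted by $u_n'$, and let $Z$ be the corresponding set of at most $5\varepsilon n$ vertices.

Put $\xi_i=2^{1-i}\xi$ for $i\ge1$. There are sets $Z_i$ of size at most $6\xi_in$ whose pieces have size at most $\xi_i^{-6}$. If $\xi_i\ge\varepsilon$, apply (A1) to $G-Z$ with parameter $t$ and add $Z$. If $\xi_i<\varepsilon$, apply (A1) to $G$ with parameter $t_*\le1/\xi_i$.

Set $X_i=\bigcup_{j\ge i}Z_j$. Then $|X_i|\le12\xi_in$, the sets $X_i$ are eventually empty, and $(G,X_1)$ is admissible. Colour each vertex of $X_1$ by the largest $i$ for which it belongs to $X_i$.

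For $i=2,3,\dots$ in turn, prune those pieces of $(G,X_i)$ that meet $X_{i-1}$, always working in the current graph. At most $|X_{i-1}|$ of these pieces survive step $i$. Since $\sum_i\varphi(\xi_i)=O(\varphi(\xi))$, each final coloured graph arises from at most $e^{O(\varphi(\xi))n}$ initial ones.

A later step deletes no neighbour of a surviving piece of $(G,X_i)$. Hence, in the final graph, no two pieces of $(G,X_i)$ that meet $X_{i-1}$ are copies.

Let $A_i$ be the group of colour-preserving automorphisms of the final graph that fix $X_i$ pointwise. For $i\ge2$, an element of $A_i$ maps every piece meeting $X_{i-1}$ to itself. Therefore
$$[A_i:A_{i-1}]\le\xi_i^{-6|X_{i-1}|}.$$
The whole colour-preserving automorphism group thus has order at most $e^{O(\varphi(\xi))n}|A_1|$.

Now count the final coloured graphs by Burnside's lemma. Given $X_1$, there are $e^{O(\varphi(\xi))n}$ choices for $X_2,X_3,\dots$. The claim follows from (1) and $z^n\le z^{|G|}$. $\square$

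### 2.3 Shrinking clusters

Fix $k$ and $\Gamma>\gamma_k$. From now on, implied constants may depend on $k$, and $\Gamma$ is large in terms of $k$. Set
$$\lambda=\log\Gamma,\qquad z=1/\Gamma,\qquad \xi=z^{k+1},\qquad t=\lceil4\lambda\rceil+1,\qquad \Delta=\lambda^3 .$$
Then $\log K=O(\lambda)$. Since $\gamma<\Gamma$ and $2\log 2>1$, Lemma 2.2 gives property $(P_t)$.

In the sum of Lemma 2.4, prune the pieces with more than $k$ vertices. Summing over the multiplicities of a surviving piece $P$ gives a factor $(1-z^{|P|})^{-1}$. The product of these factors is at most $(1-z^{k+1})^{-n}$. By (1),
$$u_nz^n\le e^{O(\lambda z^{k+1})n}\sum_{m\le n}\frac{z^m}{m!}\,|\Omega_m| .\tag{2}$$
Here $\Omega_m$ is the set of triples $\omega=(G,X,\sigma)$ on $[m]$ such that $(G,X)$ is admissible, $\sigma\in\operatorname{Aut}(G)$ fixes $X$ pointwise, and $\sigma$ maps each piece with more than $k$ vertices to itself.

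Fix such a triple. Degrees are taken in $G-X$. The map $\sigma$ permutes the components of the subgraph induced by its moved vertices. Call the union of an orbit of components a *factor*.

Distinct factors are non-adjacent. So the restriction of $\sigma$ to a factor, extended by the identity, is an automorphism. Write $\sigma=\alpha\beta$, where $\alpha$ collects the factors with at most $2k$ vertices and $\beta$ collects the others. Let $M$ be the support of $\beta$. Our aim is to keep $\alpha$ and to encode $\beta$ cheaply.

A vertex of $M$ is *heavy* if its degree exceeds $\Delta$. Let $M^*$ be the union of the factors in $M$ that contain a heavy vertex. Each such factor lies in a single piece with more than $k$ vertices, and $\beta$ maps that piece to itself. Let $E^*$ be the set of edges of $G-X$ that meet $M^*$. We distinguish two cases.

- In the *dense case*, $|E^*|>\lambda^2|M^*|$. We set $Y=M^*$.
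- In the *sparse case*, $|E^*|\le\lambda^2|M^*|$. We let $Y$ be the set of heavy vertices, so that
$$|Y|\le2|M^*|/\lambda.\tag{3}$$

A *cluster* is the union of a $\beta$-orbit of components of $G[M\setminus Y]$. Its vertices have degree at most $\Delta$. Each neighbour outside the cluster lies in $Y$ or is fixed by $\beta$.

A cluster is *inner* if it lies in $M^*$, and *outer* otherwise. Inner clusters occur only in the sparse case, and each is adjacent to $Y$. An outer cluster is a factor with more than $2k$ vertices and is not adjacent to $Y$.

**Lemma 2.5.** *For each cluster $O$ one can choose a set $W_O\subset O$ and a connected graph $H_O\supseteq G[W_O]$ on $W_O$ with the following properties. Write $j(O)=|O\setminus W_O|$.*

*(a) The set $W_O$ meets every $\beta$-orbit in $O$. The graph $H_O$ arises from $G[O]$ by deleting edges, and by deleting each vertex of $O\setminus W_O$ or contracting it into a neighbour in $W_O$.*

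*(b) We have $|O|\le2\sqrt\lambda\,j(O)$. If $O$ is outer, then $j(O)\ge k+1$.*

*(c) Call the triple $(W_O,G[O],\beta|_O)$, up to renaming the vertices outside $W_O$, the record of $O$. For every graph $H'$, vertex $v$ and $j\ge1$ there is a list of at most $N_j$ records, depending only on $(H',v,j)$. It contains the record of $O$ whenever $j(O)=j$, $v\in W_O$, $H'[W_O]=H_O$, and all vertices of $W_O$ have degree at most $2\Delta^2$ in $H'$. Here*
$$N_j\le\exp(\lambda^{7/8}j)\qquad\text{and}\qquad N_{k+1}\le\lambda^{O(1)}.$$

*Proof.* We use two standard bounds. At most $(eD)^q$ connected $q$-sets contain a given vertex and consist of vertices of degree at most $D$. A connected $q$-vertex graph has at most $q\Delta^q$ injective homomorphisms into a $q$-vertex graph of maximum degree at most $\Delta$.

Let $O$ consist of the $i$ components $Q,\beta Q,\dots,\beta^{i-1}Q$, and write $j=j(O)$.

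*Case 1: $i\ge2$.* Take $W_O=Q$ and $H_O=G[Q]$. Then $j\ge|O|/2$. The record is determined by $j$, the set $Q$ and the automorphism $\beta^i|_Q$. This gives $\Delta^{O(j)}$ possibilities.

*Case 2: $i=1$ and $|O|\le\lambda^{3/4}$.* Let $W_O$ be a connected set with exactly one vertex in each orbit, and put $H_O=G[W_O]$. Such a set can be grown greedily, because any edge from an orbit already met to a new orbit has a translate that starts in the current set.

All orbits have size at least two, so $j\ge|O|/2$. Describing $W_O$, $G[O]$ and $\beta|_O$ explicitly gives $\Delta^{O(j)}2^{O(j^2)}$ possibilities, where $j\le\lambda^{3/4}$.

*Case 3: $i=1$ and $q:=|O|>\lambda^{3/4}$.* By (A2), $G[O]$ has at most $\lambda^{9/8}q$ edges. Fix a spanning tree $T$ of $G[O]$ and, for each vertex $v$, a neighbour $\tau(v)$ in $T$.

Put each vertex of $O$ into a set $S_0$ independently with probability $p=\lambda^{-1/2}$, and let
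$$S=\{v\in S_0:\ \beta v\notin S_0\text{ and }\tau(v)\notin S_0\}.$$
Call an edge $e$ of $G[O]$ *exposed* if $e$ and $\beta e$ are disjoint and both meet $S$. Let $\nu$ be the number of exposed edges. Then
$$\mathbb E\big[|S|-\lambda^{-3/4}\nu\big]\ge p(1-2p)q-4p^2\lambda^{3/8}q\ge pq/2 .$$
Fix an outcome with $|S|\ge pq/2+\lambda^{-3/4}\nu$, and take $W_O=O\setminus S$. This set meets every orbit, and
$$q\le2\sqrt\lambda\,j,\qquad \nu\le\lambda^{3/4}j,\qquad j\ge\lambda^{1/4}/2>k+1 .$$

Let $J$ consist of $T$, $\beta T$, the exposed edges, and the edges of $G[O]$ of the form $\{v,\beta v\}$. It has $O(\lambda^{3/4}j)$ edges. If an edge $e$ of $G[O]$ is not in $J$, then $e$ and $\beta e$ are disjoint and one of them avoids $S$. So $G[O]$ is the union of the $\beta$-translates of $J$ and $G[W_O]$.

Define $f:O\to W_O$ by $f=\tau$ on $S$ and $f=\mathrm{id}$ elsewhere. Let $H_O$ consist of $G[W_O]$ and the images under $f$ of the edges of $J$, with loops discarded. It is connected because $T\subseteq J$.

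To describe the record, specify the following data in order.

1. The set $W_O$ and the sizes of the fibres of $f$. There are $\Delta^{O(q)}$ choices.
2. The graph $J$. Its edges join vertices whose images are equal or adjacent in $H_O$. There are $O(q\Delta^3)$ such pairs, and hence $\Delta^{O(\lambda^{3/4}j)}$ choices.
3. The subtree $T$ of $J$, and which images of edges of $J$ are edges of $G$. There are $2^{O(\lambda^{3/4}j)}$ choices, and they determine $G[W_O]$.
4. The map $\beta|_O$, which is an injective homomorphism from $T$ to $J$. There are at most $q\Delta^q$ choices.

Altogether there are $\exp(O(j\lambda^{3/4}\log\lambda))$ possibilities. The three cases together prove (a)–(c). $\square$

### 2.4 The encoding

Let $W$ be obtained from $V(G)$ by removing $O\setminus W_O$ for every cluster $O$. Let $H_0$ be the union of $G[W]$ and all the graphs $H_O$. Each vertex of a set $W_O$ has degree at most $\Delta+\Delta^2$ in $H_0-X$.

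We will describe $\beta|_Y$ by pointers within components. For this, the pieces that meet $Y$ must stay connected.

**Lemma 2.6.** *There is a set $F$ of new edges, empty in the dense case, with the following properties. The graph $H_0+F$ is a minor of $G$. Each edge of $F$ lies in a piece that meets $Y$, and avoids the support of $\alpha$. For each piece $P$ that meets $Y$, the set $P\cap W$ is connected in $H_0+F$ and contains fewer than $|Y\cap P|$ edges of $F$.*

*Proof.* Let $Y'$ be the set of vertices of $Y$ that are adjacent to a cluster. It is empty in the dense case. Let $P$ be a piece that meets $Y$, so that $\beta P=P$. We claim that a component $D$ of $H_0[P\cap W]$ that avoids $Y'$ is all of $P\cap W$.

Let $D^+$ be the union of $D$ and the clusters that meet it. Consider an edge $ab$ of $G[P]$ with $a\in D^+$.

- If neither end lies in a cluster, or both do, then $b\in D^+$.
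- Suppose that only $a$ lies in a cluster $O$. Translate the edge by a power of $\beta$ so that $a$ moves into $W_O$. The image of $b$ lies in $D$ and hence not in $Y$. It is therefore fixed by $\beta$, and $b\in D$.
- Suppose that only $b$ lies in a cluster $O$. Then $a\notin Y$, so $a$ is fixed by $\beta$. Translating $b$ into $W_O$ shows that $W_O\subseteq D$.

Thus $D^+=P$, which proves the claim. Consequently $H_0[P\cap W]$ is connected in the dense case, and it always has at most $|Y\cap P|$ components.

For $v\in P\cap W$, start with the set consisting of $v$ and the vertices contracted into it. Enlarge these sets to a partition of $P$ into connected sets, and contract each of them. The result is a connected graph on $P\cap W$ that contains $H_0[P\cap W]$. Put into $F$ a minimal set of its edges that connects $H_0[P\cap W]$.

A vertex moved by $\alpha$ has no neighbour outside $W$. It therefore gains no edge in this contraction. $\square$

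In the sparse case we set $H=H_0+F$.

In the dense case we produce many graphs $H$. All edges of $E^*$ belong to $H_0$. For each piece $P$ that meets $Y$, choose a minimal subtree of $H_0[P\cap W]$ containing $Y\cap P$. Its leaves lie in $Y$, so these trees together use at most $2|Y|$ edges of $E^*$. Protect those edges.

Also protect one edge in each $\beta$-orbit of $E^*$. At most $|Y|/2$ of these orbits are singletons. The number of unprotected edges in $E^*$ is therefore at least
$$|E^*|/2-9|Y|/4\ge\lambda^2|Y|/3 .$$
Let $H$ be obtained from $H_0$ by deleting any subset of the unprotected edges of $E^*$.

In both cases $H\in\mathcal G$, and the components of $H-X$ have at most $K$ vertices. For $y\in Y$, the vertices $y$ and $\beta y$ lie in the same component. No edge meeting the support of $\alpha$ has been changed. So $(H,\alpha|_W)$ is a $k$-local symmetry.

The *code* of $\omega$ consists of the case, the set $Y$, the map $\beta|_Y$, the set $F$, and the records of all clusters.

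**The code, together with $(H,X,\alpha|_W)$, determines $\omega$ up to renaming the vertices outside $W$.** Indeed, the code gives $\beta$ and all edges inside clusters. The other edges of $G$ are exactly the $\beta$-translates of those edges of $H-F$ that do not lie inside a cluster. This follows from Lemma 2.5(a) and, in the dense case, from the choice of the protected edges.

Give a code the weight $w=\prod_Oz^{j(O)}$ in the sparse case, and the weight $w=2^{-\lambda^2|Y|/3}\prod_Oz^{j(O)}$ in the dense case. The extra factor accounts for the number of choices of $H$.

There are $\binom mr$ choices of a set $W$ of size $r$, and at most $(m-r)!$ ways to name the removed vertices. Hence
$$\sum_{m\le n}\frac{z^m}{m!}|\Omega_m|\le\sum_{r\le n}\frac{z^r}{r!}\sum_{(H,\alpha)}\ \sum_{|X|\le12\xi n}\ \sum_{\text{codes}}w .\tag{4}$$
Here $(H,\alpha)$ ranges over the $k$-local symmetries on $[r]$. The last sum is over the codes that occur together with $(H,X,\alpha)$.

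We now bound that last sum. Put $\theta=z^{k+1}K^{-3}$, so that $\log(1/\theta)=O(\lambda)$. In the dense case we have $2^{-\lambda^2|Y|/3}\le\theta^{|Y|}$, and we set $B=0$.

In the sparse case, let $B$ be the number of vertices adjacent to $Y$ in $H-F-X$. Then $B\le|E^*|\le\lambda^2|M^*|$. By (3) and Lemma 2.5(b),
$$|M^*|\le2\sum_{O\text{ inner}}|O|\le4\sqrt\lambda\sum_{O\text{ inner}}j(O).$$
Using (3) again,
$$\theta^{-|Y|}e^{B/\lambda^2}\le e^{O(|M^*|)}\le\prod_{O\text{ inner}}\exp\big(\lambda^{7/8}j(O)\big).$$
In both cases, therefore,
$$w\le\theta^{|Y|}\,e^{-B/\lambda^2}\prod_{O\text{ inner}}\big(ze^{\lambda^{7/8}}\big)^{j(O)}\prod_{O\text{ outer}}z^{j(O)} .\tag{5}$$

Fix the case, $Y$, $\beta|_Y$ and $F$. This determines $B$. We sum over the records using Lemma 2.5(c) with $H'=H-F-X$.

The sets $W_O$ are disjoint. For an inner cluster, $W_O$ contains one of the $B$ vertices adjacent to $Y$. Summing the first product in (5) over all families of inner records gives at most
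$$\Big(1+\sum_{j\ge1}\big(ze^{2\lambda^{7/8}}\big)^j\Big)^B\le e^{B/\lambda^2}.$$
For an outer cluster, $W_O$ contains one of the $r$ vertices of $H$. Summing the second product over all families of outer records gives at most
$$\Big(1+\sum_{j\ge k+1}N_jz^j\Big)^r\le\exp\big(\lambda^{O(1)}z^{k+1}n\big).$$

It remains to sum $\theta^{|Y|}$ over $Y$, $\beta|_Y$ and $F$. By Lemma 2.6, these are described by letting each $y\in Y$ choose its image and at most one edge, both within its component of $H-X$. There are at most $K^3$ choices for each $y$. The sum is thus at most $(1+\theta K^3)^r\le\exp(z^{k+1}n)$.

There are two cases, and $e^{O(\lambda z^{k+1})n}$ choices of $X$. Combining these bounds with (2) and (4), we obtain
$$u_nz^n\le\exp\big(\lambda^{O(1)}z^{k+1}n\big)\sum_{r\ge0}s_{k,r}\frac{z^r}{r!}.$$
The series converges because $\Gamma>\gamma_k$. Hence
$$\gamma_u\le\Gamma\exp\big(\lambda^{O(1)}\Gamma^{-k-1}\big)\le\Gamma+\lambda^{O(1)}\Gamma^{-k}.$$
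This proves Proposition 2.1, and with it Theorem 1.2 and the upper bounds of Theorem 1.1. $\square$

## 3 Extensions

### 3.1 A fixed class

The approximations $\gamma_k$ also converge when $\gamma$ is not large.

**Proposition 3.1.** *Every proper minor-closed class with $\gamma\ge1$ satisfies $\lim_{k\to\infty}\gamma_k=\gamma_u$.*

*Proof.* The class has property $(P_{t_*})$. Apply Lemma 2.4 with $t=t_*$, $z=1$ and $\xi=1/q$, where $q$ is a large integer.

In each pinned graph, reduce every class of more than $q$ copies to exactly $q$ copies. At most $\xi n$ classes then have $q$ members. So each reduced graph arises from at most $e^{O(\varphi(\xi))n}$ pinned graphs.

An automorphism of a reduced graph that fixes $X$ pointwise is the product of its restrictions to the unions of the classes of copies. Each such union has at most $qK=q^7$ vertices. By (1), with $k=q^7$,
$$u_n\le e^{O(\varphi(\xi))n}\sum_{m\le n}\frac{s_{k,m}}{m!}.$$
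Since $\gamma_k\ge1$, this gives $\gamma_u\le e^{O(\varphi(\xi))}\gamma_k$. Let $q\to\infty$. $\square$

### 3.2 Classes with $\gamma_u-\gamma\to1$

We now prove the last assertion of Theorem 1.1. The idea is to construct classes in which almost every vertex can be replaced by a pair of twins, either adjacent or non-adjacent.

Let $a$ be a large multiple of $4$. Limits in this subsection refer to $a\to\infty$. Let $\mathcal U$ consist of the graphs with a set of at most $a$ vertices, the *core*, such that each component outside the core has at most two vertices and at most $a/4$ neighbours in the core. Call these components *satellites*.

The class $\mathcal U$ is minor-closed and omits $K_{a+3}$. Let $\mathcal G$ consist of the graphs whose blocks all lie in $\mathcal U$. This class is proper, minor-closed and addable. Put
$$q=\sum_{i\le a/4}\binom ai,\qquad\text{so that}\qquad 2^{0.81a}\le q\le2\binom a{a/4}.$$

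**A lower bound for $\gamma$.** Take a clique on $[a]$ and join each of $a^2$ further vertices to exactly $a/4$ of its vertices. This gives $\binom a{a/4}^{a^2}$ two-connected members of $\mathcal U$ on $N=a+a^2$ vertices. Joining such graphs in a row by bridges, and counting as in Lemma 2.2, yields
$$\gamma\ge\bigg(\binom a{a/4}^{a^2}\Big/N!\bigg)^{1/N}\ge\frac q{5a^2}.\tag{6}$$
In particular $\gamma\to\infty$.

**Most vertices are free.** Choose a core in every block of a graph $G\in\mathcal G$. A vertex is *free* if it lies in exactly one block and forms a one-vertex satellite there. Let $f(G)$ be the largest number of free vertices over all choices of cores. We claim that
$$\sum_{n}\frac{x^n}{n!}\sum_{G\in\mathcal G\text{ on }[n]}a^{\,n-f(G)}<\infty\qquad\text{for }x=\frac{a^2}{30q}.\tag{7}$$

It suffices to treat rooted connected graphs with chosen cores. Give every non-root vertex the weight $x$, multiplied by $a$ if it is not free. Let $b_d$ be the exponential generating function of these graphs, with an unlabelled root, in which the root lies in exactly one block and the blocks are nested to depth at most $d$. Thus $b_0=0$. We show by induction that $b_d\le1/a$.

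Assume this for $d$, and set $y=3x$. Consider a non-root vertex of the root block, together with everything attached below it. If it is a one-vertex satellite, its total weight is at most $x(1+a(e^{b_d}-1))\le y$. Otherwise its total weight is at most $axe^{b_d}\le ay$.

In the root block, consider the union of the core and the satellite containing the root, if there is one. Suppose that this set has $i+1\le a+2$ vertices. There are at most $2^{(i+1)(i+2)/2}$ choices for the graph on it and for its subset that forms the core.

Each further one-vertex satellite has at most $\min(q,2^{i+1})$ possible neighbourhoods. The possible two-vertex satellites have total weight at most $q\,4^{a/4}(ay)^2\le\eta:=2^{-a/4}$. Therefore
$$b_{d+1}\le2\big(e^{2y+\eta}-1\big)+\sum_{i=1}^{a+1}2^{(i+1)(i+2)/2}(ay)^i\exp\big(\min(q,2^{i+1})y+\eta\big).$$
Since $ay\le2^{-0.8a}$, the factor in front of the exponential is at most $2\cdot2^{-ai/4}$. If $i\le3a/4$, the exponential is bounded. If $i>3a/4$, the summand is at most $2\cdot2^{-3a^2/16}e^{a^2/10+\eta}$. So $b_{d+1}$ is exponentially small in $a$, which completes the induction and proves (7).

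Put $\delta=\log300/\log a$. By (6) and (7), the graphs with $f(G)<(1-\delta)|G|$ have labelled growth constant at most
$$150\gamma\, a^{-\delta}=\gamma/2.\tag{8}$$

**Doubling free vertices.** Let $\mu$ be the labelled growth constant of the twin-free members of $\mathcal G$. Repeatedly merging twins shows that every graph arises from a twin-free induced subgraph by substituting cographs for its vertices. The exponential generating function of non-empty cographs is analytic at zero and has the form $D(x)=x+x^2+O(x^3)$. Hence $\mu D(1/\gamma)\ge1$, which gives
$$\mu\ge\gamma-1-o(1).\tag{9}$$
By (8) and (9), the twin-free graphs with $f(G)\ge(1-\delta)|G|$ still have labelled growth constant $\mu$.

Take a twin-free $G\in\mathcal G$ and cores that attain $f(G)$. Replace any set of free vertices by pairs of twins, each pair being adjacent or not. The new graph lies in $\mathcal G$, and its only twins are the new pairs. It therefore determines $G$ and the choices made, up to isomorphism. Each isomorphism class arises from at most $|\operatorname{Aut}(G)|$ choices. Thus, for $x>0$,
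$$\sum_nu_nx^n\ge\sum_n\frac{x^n}{n!}\sum_{\substack{G\in\mathcal G\text{ on }[n]\\ \text{twin-free}}}(1+2x)^{f(G)} .$$
It follows that $\mu x(1+2x)^{1-\delta}\le1$ for all $x<1/\gamma_u$. Using (9) and the bound $\gamma_u\le\gamma+O(1)$ from Section 2, we obtain
$$\gamma_u\ge\mu\,(1+2/\gamma_u)^{1-\delta}\ge\gamma+1-o(1).$$
Together with the upper bound, this gives $\gamma_u-\gamma\to1$ and completes the proof of Theorem 1.1. $\square$

We do not know whether $\gamma_u\le\gamma+1$ holds for every proper minor-closed class. Nor do we know whether an additive bound holds for all classes closed under taking induced subgraphs.

## Appendix

We use the following three results.

**(A1) Separators.** Alon, Seymour and Thomas [1] proved that a $K_t$-minor-free graph with $m$ vertices has a set of at most $t^{3/2}m^{1/2}$ vertices whose deletion leaves components of size at most $2m/3$. We use this consequence: *for $0<\xi<1$, one can delete at most $\xi m$ vertices so that every component has size at most $36t^3/\xi^2$.*

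To see this, repeatedly split every component of size greater than $L=36t^3/\xi^2$. When a component of size $s$ is split, charge $t^{3/2}s^{-1/2}$ to each of its vertices. Every vertex receives a total charge of at most $6t^{3/2}L^{-1/2}=\xi$.

**(A2) Density** (Kostochka [10], Thomason [16]). *A $K_t$-minor-free graph with $m$ vertices has $O(t\sqrt{\log t}\,m)$ edges.*

**(A3) Rooted paths** (Hodor, La, Micek and Rambaud [9]). *Let $S\subseteq V(G)$. Suppose that $G$ has no $\ell$ disjoint connected sets that each meet $S$ and such that consecutive sets are adjacent. Then all of $S$ can be deleted in at most $\binom\ell2$ rounds, where each round deletes at most one vertex from each current component.*

In [9] the conclusion is stated as $\operatorname{td}(G,S)\le\binom\ell2$, which refers to the height of an elimination forest of $(G,S)$. The form above follows by deleting, in each round, the highest vertex of that forest from each component that meets it. For general background on treedepth see [11].
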